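# Degrees of Freedom Regions of X Networks with General Message Sets via Partial-Fraction Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract**—The degrees of freedom (DoF) region is determined for single-hop Gaussian networks with any number of transmitters and receivers, any connectivity, and the same number of antennas at every node. Each transmitter may hold an independent message for every subset of the receivers that hear it. Any set of receivers may also be required to learn nothing about the messages they do not request. The region is an explicit polytope, and it is the same for almost all constant gains as for i.i.d. time-varying gains.

Two open problems are settled as special cases. First, the outer bound of Cadambe and Jafar for the $M\times K$ X network is its DoF region. Second, the sum secure DoF of the single-antenna X network with confidential messages is $\frac{K(M-1)}{K+M-2}$, whereas the best lower bound for $M,K\ge3$ was $\frac{K(M-1)}{K+M-1}$.

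In the MAC-IC-MAC of Pang and Varanasi, each receiver faces a multiple-access channel and a single interferer. We put all receivers of a general network in that position at once. Each gain is factored into a rational function chosen by the code designer and a generic coefficient. Requested streams then arrive as distinct simple poles, and all other streams arrive as polynomials that together need no more room than one interferer.

## I. Introduction

In a dense wireless deployment, a transmitter rarely serves only one receiver. A base station sends different data to different users, several stations may serve the same user, and popular content is multicast. Some of this traffic must also be hidden from other users of the band. The basic model for such traffic is the X network, in which every transmitter has a message for every receiver. Its sum DoF has been known since 2009 [1]. Real demands are uneven, however, and deciding which of them can be met requires the whole DoF region.

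A related work is that of Pang and Varanasi [2] on the MAC-IC-MAC. Each receiver in that channel hears several desired transmitters and exactly one interferer. They show that such a receiver can be described by sum-rate constraints indexed by subsets, and that desired signals can fill the dimensions the interferer leaves free. They also observe that single-interferer subnetworks give outer bounds for a fully connected uplink. We obtain a similar single-interferer description for general message sets and for secrecy, neither of which is considered in [2], and show that it is exact in DoF. The main results are as follows.

#### 1) The DoF region for general message sets

Let every node have $A$ antennas. Without secrecy, the region has one inequality per link: the messages requested by the receiver, together with all other messages of the transmitter, carry at most $A$ DoF. Secrecy adds a second class of inequalities. Both are given in Theorem 3.

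#### 2) The DoF region of the X network

Let $d_{km}$ be the DoF of the message from transmitter $m$ to receiver $k$, and let $A=1$. The standard scheme aligns messages that have a common destination. It requires

$$\sum_{m'}d_{km'}+\sum_{k'\ne k}\max_m d_{k'm}\le1\quad\text{for all }k. \tag{1}$$

In the outer bound of [1], the maximum stands outside the sum:

$$\sum_{m'}d_{km'}+\max_m\sum_{k'\ne k} d_{k'm}\le1\quad\text{for all }k. \tag{2}$$

We prove that every point of (2) is achievable.

#### 3) The secure DoF of the X network

We obtain the secure DoF region, with or without an external eavesdropper. In particular, this closes the gap between the bounds on the sum secure DoF in [3].

#### 4) Partial-fraction alignment

Asymptotic alignment lets a receiver ignore generic channel coefficients. We therefore write each gain as $r(\theta)c$, where $\theta$ is a parameter and $r$ is a rational function of our choice, and apply asymptotic alignment to the coefficients $c$ only. In effect the designer chooses the channel, and a choice based on partial fractions meets the outer bound.

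### A. Related Previous Works

Alignment for the two-user X channel was developed in [4], [5], and asymptotic alignment by monomials was introduced in [6]. Cadambe and Jafar [1] proved (2) and found the sum DoF $\frac{MK}{M+K-1}$ for time-varying gains. Motahari *et al.* [7] obtained the same sum for almost all constant gains. Zamanighomi and Wang [8] gave inner bounds on the region that meet (2) in special cases, and Sun, Gou and Jafar [9] found the sum DoF with equal numbers of antennas.

For multicast traffic, Ke *et al.* [10] found the DoF region when each transmitter has a single message. Hachem, Niesen and Diggavi [11] found the symmetric DoF when each transmitter has a message for every receiver subset of a fixed size. For unequal link strengths, results are available in particular regimes [12], [13].

Secure X networks were introduced in [14]. Wang, Xiao, Skoglund and Poor [3] proved the upper bound $\frac{K(M-1)}{K+M-2}$ on the sum secure DoF and attained it for $K=2$. For $M,K\ge3$ they achieved $\frac{K(M-1)}{K+M-1}$. Xie and Ulukus [15], [16] solved the wiretap channel with helpers, the multiple-access wiretap channel and the interference channel with secrecy. We know of no later work that closes the gap left in [1], [8] or the one left in [3].

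Our converse assembles known techniques: the argument of [1], the helper and secrecy-penalty arguments of [15], and a genie signal that is an independently noised copy of an input, as in [17] and [2]. The main novelty is in achievability. There we use the monomial construction of [6], [7] to deliver integer equations, as in [18]. Separating poles from polynomials is the mechanism of cross-subspace alignment, due to Jia, Sun and Jafar [19] in private information retrieval, where the designer controls all coefficients. The new step is the factorization that imposes this structure on a wireless channel, at all receivers simultaneously.

### B. Notations

Transmitter $m$ and receiver $k$ are written Tx$m$ and Rx$k$. For a vector $d$ indexed by messages and a set $\Omega$ of messages, $d(\Omega)=\sum_{w\in\Omega}d_w$, and $W_\Omega$ is the corresponding tuple of messages. The integer polynomials in $\theta$ of degree less than $\sigma$ form the set $\mathbb Z[\theta]_{<\sigma}$, which is $\{0\}$ for $\sigma=0$. Logarithms are to base 2. The letter $\kappa$ denotes positive constants that do not depend on the power $P$ and may change from line to line.

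Section II defines the model, Section III presents the results, and Section IV concludes. The two longer proofs are in the appendices.

## II. Channel Models and Problem Formulation

### A. The Network and Its Messages

There are $M$ transmitters and $K$ receivers, each with $A$ antennas. Let $\mathcal L$ be the set of links, so that $(k,m)\in\mathcal L$ if Rx$k$ hears Tx$m$. Put $\mathcal T_k=\{m:(k,m)\in\mathcal L\}$ and $\mathcal R_m=\{k:(k,m)\in\mathcal L\}$, and assume these sets are nonempty. The outputs are

$$Y_k(t)=\sum_{m\in\mathcal T_k}H_{km}(t)X_m(t)+Z_k(t), \tag{3}$$

where the noises are independent $\mathcal{CN}(0,I_A)$ vectors. Each transmitter has average power at most $P$.

Tx$m$ holds a finite set $\Theta_m$ of messages. These sets are disjoint, their union is $\Theta$, and all messages are independent and uniform. Rx$k$ requests a set $\Omega_k\subseteq\bigcup_{m\in\mathcal T_k}\Theta_m$, and each message is requested at least once. A set $\mathcal E$ of receivers is *untrusted*.

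Empty sets are allowed. A transmitter with $\Theta_m=\emptyset$ is a helper, an untrusted receiver with $\Omega_k=\emptyset$ is an external eavesdropper, and $\mathcal E=\emptyset$ means that there is no secrecy constraint.

### B. Constant and Time-Varying Gains

Let $H(t)\in\mathbb C^\nu$, with $\nu=A^2|\mathcal L|$, list all gains at time $t$. It is known to all nodes at time $t$. We consider two models.

- *Constant gains:* $H(t)=H$, and each $H_{km}$ is invertible.
- *Time-varying gains:* the $H(t)$ are i.i.d. with a density on $\mathbb C^\nu$, and the singular values of each $H_{km}(t)$ are bounded away from $0$ and $\infty$.

In either model, let $\Lambda\ge1$ be such that all these singular values lie in $[1/\Lambda,\Lambda]$.

### C. Codes and Degrees of Freedom

Encoders may use private randomness, independent across transmitters. A rate tuple $R$ is achievable if there are codes of length $n\to\infty$ for which each Rx$k$ decodes $W_{\Omega_k}$ with vanishing error probability and

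$$\tfrac1n I(W_{\Theta\setminus\Omega_k};Y_k^n\mid H^n)\to0\quad\text{for all }k\in\mathcal E. \tag{4}$$

**Definition 1.** The DoF region $\mathcal D$ is the closure of the set of $d\in\mathbb R_+^\Theta$ for which there are achievable tuples $R(P)$ with $\liminf_{P\to\infty}R_w(P)/\log P\ge d_w$ for all $w$.

## III. Results

We first define two polytopes and show that they coincide. We then prove that this polytope is an outer bound (Theorem 1) and an inner bound (Theorem 2). The section ends with the consequences for X networks and two examples.

### A. Two Generic Regions

**Definition 2.** Let $\mathcal P$ be the set of $d\in\mathbb R_+^\Theta$ for which there exists $j\in\mathbb R_+^M$ with

$$d(\Omega_k\cup\Theta_m)+j_m\le A,\qquad (k,m)\in\mathcal L, \tag{5}$$

$$d(\Theta_m\setminus\Omega_k)\le\sum_{m'\in\mathcal T_k\setminus\{m\}}j_{m'},\qquad (k,m)\in\mathcal L,\ k\in\mathcal E. \tag{6}$$

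The auxiliary variable $j_m$ is the DoF that Tx$m$ spends on artificial noise.

**Definition 3.** Let $\mathcal P_{\rm c}$ be the set of $d\in\mathbb R_+^\Theta$ with

$$d(\Omega_k\cup\Theta_m)\le A,\qquad (k,m)\in\mathcal L, \tag{7}$$

$$d(\Theta_m\setminus\Omega_k)+\sum_{m'\in\mathcal T_k\setminus\{m\}}d(\Omega_{k_{m'}}\cup\Theta_{m'})\le(|\mathcal T_k|-1)A, \tag{8}$$

where (8) is imposed for all $(k,m)\in\mathcal L$ with $k\in\mathcal E$ and all choices of receivers $k_{m'}\in\mathcal R_{m'}$.

**Lemma 1.** $\mathcal P=\mathcal P_{\rm c}$.

*Proof:* Increasing any $j_m$ only relaxes (6), so we may take the largest value allowed by (5):
$$j_m=A-\max_{k\in\mathcal R_m}d(\Omega_k\cup\Theta_m).$$
Nonnegativity of these values is (7), and substituting them into (6) gives (8). ∎

### B. Outer Bound

**Theorem 1.** Let $\Delta=A\log(M\Lambda^4)$. In either gain model, if $R$ is achievable, then there exists $J\in\mathbb R_+^M$ such that, for all $(k,m)\in\mathcal L$,

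$$R(\Omega_k\cup\Theta_m)+J_m\le A\log(1+M^2\Lambda^2P)+\Delta, \tag{9}$$

$$R(\Theta_m\setminus\Omega_k)\le\sum_{m'\in\mathcal T_k\setminus\{m\}}J_{m'}+\Delta\qquad\text{if }k\in\mathcal E. \tag{10}$$

Consequently, $\mathcal D\subseteq\mathcal P$.

*Proof:* We outline the argument here and give the details in Appendix A. A genie produces a noisy copy of each input, and $J_m$ measures the randomness in that copy given the messages of Tx$m$. The interference at Rx$k$ is at least that of any single transmitter. It must fit alongside the requested messages, which gives (9). At an untrusted receiver it must also be masked by the transmitters' private randomness, which gives (10). ∎

### C. Inner Bound

Fix a rational pair $(d,j)$ satisfying (5) and (6). Choose a positive integer $N$ such that all $Nd_w/A$ and $Nj_m/A$ are integers. Give message $w$ a set of $Nd_w/A$ *streams*, and give Tx$m$ a further set $\mathcal J_m$ of $Nj_m/A$ *noise streams*.

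Let $\mathcal S_m$ be the set of all streams of Tx$m$, and write $m(i)$ for the transmitter of stream $i$. Let $\mathcal B_k$ be the set of streams of the messages in $\Omega_k$. The largest load that a single interferer places on Rx$k$ is
$$\sigma_k=\max_{m\in\mathcal T_k}|\mathcal S_m\setminus\mathcal B_k|.$$
Inequalities (5) and (6) become

$$|\mathcal B_k|+\sigma_k\le N\ \ \text{for all }k,\qquad \sigma_k\le\sum_{m\in\mathcal T_k}|\mathcal J_m|\ \ \text{for }k\in\mathcal E. \tag{11}$$

The next lemma fits the interference of all transmitters into $\sigma_k$ dimensions.

**Lemma 2 (Partial-fraction alignment).** There exist distinct integers $\beta_i$ and polynomials $\varphi_i\in\mathbb Z[\theta]$, one of each per stream, and nonzero rational functions $r_{km}(\theta)$, one per link, with the following properties.

(a) If $(k,m)\in\mathcal L$ and $i\in\mathcal S_m\setminus\mathcal B_k$, then $r_{km}\varphi_i\in\mathbb Z[\theta]_{<\sigma_k}$.

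(b) If $(k,m)\in\mathcal L$ and $i\in\mathcal S_m\cap\mathcal B_k$, then for some nonzero integer $\rho_{ki}$,
$$r_{km}\varphi_i-\frac{\rho_{ki}}{\theta-\beta_i}\in\mathbb Z[\theta]_{<\sigma_k}.$$

(c) For each $k\in\mathcal E$, there is a set $\mathcal J_k^*\subseteq\bigcup_{m\in\mathcal T_k}\mathcal J_m$ of $\sigma_k$ noise streams whose polynomials $r_{k,m(i)}\varphi_i$ are linearly independent.

*Proof:* For each link, let $p_{km}$ be a monic polynomial of degree $\sigma_k-|\mathcal S_m\setminus\mathcal B_k|$. For now, treat the $\beta_i$ and the roots of all the $p_{km}$ as separate variables. Define

$$\varphi_i=\prod_{i'\in\mathcal S_{m(i)}\setminus\{i\}}(\theta-\beta_{i'}),\qquad r_{km}=\frac{p_{km}}{\prod_{i\in\mathcal S_m\cap\mathcal B_k}(\theta-\beta_i)}.$$

Then, for every $i\in\mathcal S_m$,

$$r_{km}\varphi_i=\frac{\pi_{km}}{\theta-\beta_i},\qquad\text{where}\quad \pi_{km}=p_{km}\prod_{i'\in\mathcal S_m\setminus\mathcal B_k}(\theta-\beta_{i'}). \tag{12}$$

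The polynomial $\pi_{km}$ is monic of degree $\sigma_k$. Suppose the variables are given distinct integer values. If $i\notin\mathcal B_k$, then $\theta-\beta_i$ divides $\pi_{km}$, which gives (a). If $i\in\mathcal B_k$, division with remainder gives (b) with $\rho_{ki}=\pi_{km}(\beta_i)\ne0$.

For (c), fix $k\in\mathcal E$. By (11) we can select $\sigma_k$ noise streams from the transmitters in $\mathcal T_k$. Label them $1,\dots,\sigma_k$. The determinant of the coefficient matrix of their polynomials (12) is a polynomial in the variables, and we claim that it is not identically zero.

For this fixed $k$, the roots of the polynomials $\pi_{km}$, $m\in\mathcal T_k$, are disjoint sets of $\sigma_k$ variables each. We can therefore give the roots of every $\pi_{km}$ the values $1,\dots,\sigma_k$, in such a way that $\beta_i$ equals the label of $i$ for each selected stream. The selected polynomials become $\prod_{l'\ne l}(\theta-l')$ for $l=1,\dots,\sigma_k$. These are nonzero multiples of the Lagrange basis polynomials, so they are independent, which proves the claim.

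The product of these determinants over $k\in\mathcal E$, times all pairwise differences of the variables, is a nonzero polynomial. It is therefore nonzero at some integer point, and at that point (a)–(c) all hold. ∎

**Theorem 2.** $\mathcal P\subseteq\mathcal D$ for time-varying gains and for Lebesgue-almost all constant gains.

*Proof:* We describe the scheme here and analyze it in Appendix B. Let $C_{km}$, $(k,m)\in\mathcal L$, be $A\times A$ matrices of indeterminates, and let $c$ list their $\nu$ entries. Let $\mathcal M_s$ be the set of the $s^\nu$ monomials in $c$ whose exponents are all less than $s$. Stream $i$ carries the vector polynomial
$$U_i(c)=\sum_{\mu\in\mathcal M_s}U_{i,\mu}\,\mu(c),\qquad U_{i,\mu}\in\mathcal A^A,$$
where $\mathcal A$ is a finite set of integers or Gaussian integers.

Call $\theta\in\mathbb C$ *admissible* if it is neither a zero nor a pole of any $r_{km}$. In a channel use with gains $H$, the nodes use an agreed admissible $\theta$ and a scale factor $\gamma>0$, and set

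$$C_{km}=\frac{H_{km}}{r_{km}(\theta)},\qquad X_m=\gamma\sum_{i\in\mathcal S_m}\varphi_i(\theta)U_i(c). \tag{13}$$

Then $Y_k=\gamma F_k(\theta,c)+Z_k$, where by Lemma 2

$$F_k=\sum_{m\in\mathcal T_k}\sum_{i\in\mathcal S_m}r_{km}\varphi_i\,C_{km}U_i=\sum_{i\in\mathcal B_k}\frac{\rho_{ki}\,C_{k,m(i)}U_i}{\theta-\beta_i}+\sum_{l<\sigma_k}\theta^l\,V_{kl}(c). \tag{14}$$

Here the $V_{kl}$ are vector polynomials with monomials in $\mathcal M_{s+1}$.

By (11), each antenna receives at most $N(s+1)^\nu$ coefficients, and it can decode all of them. The residues at the poles reveal the requested streams. Each stream carries $As^\nu$ symbols, so its DoF tends to $A/N$ as $s\to\infty$. At an untrusted receiver, Lemma 2(c) shows that the noise streams mask almost all of the polynomial part. An outer wiretap code removes the remaining leakage. ∎

### D. The DoF Region

Lemma 1 and Theorems 1 and 2 together give the main result.

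**Theorem 3.** For every connectivity, message set and set of untrusted receivers,
$$\mathcal D=\mathcal P=\mathcal P_{\rm c}$$
for time-varying gains and for almost all constant gains. Without secrecy constraints, $\mathcal D$ is given by (7) alone.

**Remark 1.** Some restriction on constant gains is necessary, since fully connected interference channels with rational gains and three or more users can lose DoF [20]. The outer bound has no exceptional set.

**Remark 2.** Several known results for fully connected networks with $A=1$ are special cases.

- With one message per transmitter, (7) is the region of [10].
- With a message from every transmitter to every set of $g$ receivers, (7) gives the symmetric DoF $1/\big[M\binom{K-1}{g-1}+\binom{K-1}{g}\big]$ of [11].
- For the $M$-user multiple-access wiretap channel, (8) gives $Md_m+(M-1)\sum_{m'\ne m}d_{m'}\le M-1$, as in [16].

### E. X Networks

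In an X network there is one message for each link $(k,m)$, held by Tx$m$ and requested only by Rx$k$.

**Corollary 1.** Under the conditions of Theorem 3, the DoF region of an X network without secrecy consists of the $d\ge0$ with
$$\sum_{m'\in\mathcal T_k}d_{km'}+\sum_{k'\in\mathcal R_m}d_{k'm}-d_{km}\le A\qquad\text{for all }(k,m)\in\mathcal L.$$
In particular, (2) is the DoF region of the fully connected single-antenna X network.

*Proof:* This is (7). ∎

**Remark 3.** These inequalities are unchanged when transmitters and receivers exchange roles. Since any messages may be set to zero, every unicast network in our model has the same DoF region as its reverse. This includes a multi-cell uplink and its downlink, with arbitrary connectivity and cell sizes.

**Corollary 2.** Consider the fully connected $M\times K$ X network with $M,K\ge2$ and all receivers untrusted. Under the conditions of Theorem 3, its sum secure DoF is
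$$\frac{AK(M-1)}{K+M-2}.$$
If an external eavesdropper that hears every transmitter is added, the sum secure DoF is
$$\frac{AK(M-1)}{K+M-2+1/M}.$$

*Proof:* The set of pairs $(d,j)$ satisfying (5) and (6) is convex and invariant under permutations of the transmitters and of the $K$ receivers. The sum is therefore maximized with common values $d_{km}=d$ and $j_m=j$. The constraints become
$$(M+K-1)d+j\le A,\qquad (K-1)d\le(M-1)j.$$
The largest feasible $d$ is $\frac{A(M-1)}{M(M+K-2)}$.

An eavesdropper adds the constraint $Kd+j\le A$, which is redundant, and the constraint $Kd\le(M-1)j$. The largest feasible $d$ is then $\frac{A(M-1)}{M(M+K-2)+1}$. Multiplying each value by $MK$ gives the result. ∎

### F. DoF of the X Network Explained

Both examples have $A=1$. A *direction* is a function of $\theta$, and each direction stands for a block of monomials in $c$.

**Example 1.** Consider a fully connected network with five transmitters and three receivers. For $m=1,2,3$, Tx$m$ has a stream $u_m$ for Rx1 and a stream $v_m$ for Rx2. For $m=4,5$, it has a stream $z_m$ for Rx3. With equal demands, (1) allows $1/5$ DoF per message, while (2) allows $1/4$.

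Choose eight distinct integers $a_m,b_m,e_m$ and send, up to scaling,
$$X_m=(\theta-b_m)u_m+(\theta-a_m)v_m\ \ (m\le3),\qquad X_m=z_m\ \ (m=4,5).$$
The numerators $p_{km}$ are needed only for secrecy, so we omit them and factor the gains as follows.

| Receiver | $r_{km}$, $m\le3$ | $r_{km}$, $m=4,5$ | Poles of requested streams | Directions of all interference |
|---|---|---|---|---|
| Rx1 | $1/(\theta-a_m)$ | $1$ | $a_1,a_2,a_3$ | $1$ |
| Rx2 | $1/(\theta-b_m)$ | $1$ | $b_1,b_2,b_3$ | $1$ |
| Rx3 | $1$ | $1/(\theta-e_m)$ | $e_4,e_5$ | $1,\ \theta$ |

Every receiver uses four directions, so every message gets $1/4$ DoF. The streams $u_m$ and $v_m$ separate at Rx1 and Rx2, yet all six fall into the same two directions at Rx3.

**Example 2.** In the $3\times3$ X network with confidential messages, let Tx1 and Tx2 each send one stream to every receiver, and let Tx3 send two noise streams. Each receiver sees its two requested streams as poles. The other four message streams lie in the span of $1$ and $\theta$, and the two noise streams cover that span. Six streams are thus delivered securely with four directions per receiver. The sum secure DoF is $3/2$, compared with the lower bound $6/5$ of [3].

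## IV. Conclusions

The DoF region of single-hop networks with general message sets and equal numbers of antennas has been determined, with and without secrecy. Each receiver can be made to lose only as many dimensions as its most heavily loaded interferer forces it to lose. In this sense, the single-interferer description of [2] is exact in DoF for arbitrary connectivity. The DoF region of the X network and its secure DoF region follow as special cases.

The results are asymptotic and do not give a constant gap to capacity. Unequal numbers of antennas, messages shared among transmitters, and link strengths with different exponents are not covered.

## Appendix A: Proof of Theorem 1

Fix a code of length $n$. All information quantities are conditioned on $H^n$, and we drop the superscript $n$ from sequences. Let $X=(X_1,\dots,X_M)$, and let $\epsilon_n$ denote terms that vanish as $n\to\infty$. Define the genie signals and auxiliary rates
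$$T_m=\Lambda\sqrt M\,X_m+Z_m',\qquad J_m=\tfrac1n I(X_m;T_m\mid W_{\Theta_m}),$$
where the $Z'_m$ are new independent standard Gaussian sequences. Given $H^n$, the triples $(W_{\Theta_m},X_m,T_m)$ are independent across $m$.

*Step 1: The genie signals can simulate every output.* The sum $\sum_{m\in\mathcal T_k}H_{km}(t)T_m(t)/(\Lambda\sqrt M)$ equals the noiseless part of $Y_k(t)$ plus Gaussian noise of covariance
$$\frac1{M\Lambda^2}\sum_{m\in\mathcal T_k}H_{km}(t)H_{km}(t)^*\preceq I_A.$$
Adding further independent noise reproduces $Y_k$. Data processing and independence across transmitters now give

$$I(X;Y_k\mid W_\Theta)\le n\sum_{m\in\mathcal T_k}J_m. \tag{15}$$

Every message is decoded by some receiver, so Fano's inequality gives, in the same way,

$$H(W_{\Theta_m}\mid T_m)\le n\epsilon_n. \tag{16}$$

*Step 2: The interference is at least that of one transmitter.* Put $\Phi_k=I(X;Y_k\mid W_{\Omega_k})$. For $m\in\mathcal T_k$, let
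$$f(x)=I(X_m;\sqrt x\,X_m+Z\mid W_{\Omega_k}),$$
with $Z$ standard Gaussian. For $x'\ge x>0$, adding independent noise to $\sqrt{x'}X_m+Z$ produces a sequence distributed as $\sqrt{x'/x}\,(\sqrt xX_m+Z)$. This cannot reduce differential entropy, so
$$f(x')\le f(x)+nA\log(x'/x).$$

The inputs are independent given $W_{\Omega_k}$, and $\Lambda^{-1}X_m+Z$ is a degraded version of $H_{km}X_m+Z_k$. Hence
$$\Phi_k\ge I(X_m;H_{km}X_m+Z_k\mid W_{\Omega_k})\ge f(\Lambda^{-2})\ge f(M\Lambda^2)-n\Delta.$$
By the chain rule,
$$f(M\Lambda^2)=I(W_{\Theta_m\setminus\Omega_k};T_m\mid W_{\Omega_k})+nJ_m.$$
Together with (16), this yields

$$\Phi_k\ge n\big[R(\Theta_m\setminus\Omega_k)+J_m-\Delta-\epsilon_n\big]. \tag{17}$$

*Step 3: Reliability and secrecy.* By Fano's inequality and the power constraint,
$$n\big[R(\Omega_k)-\epsilon_n\big]\le I(X;Y_k)-\Phi_k\le nA\log(1+M^2\Lambda^2P)-\Phi_k.$$
Combining this with (17) gives (9), up to $\epsilon_n$.

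For $k\in\mathcal E$, condition (4) and Fano's inequality imply $I(W_{\Theta\setminus\Omega_k};Y_k\mid W_{\Omega_k})\le n\epsilon_n$. By (15),
$$\Phi_k=I(W_{\Theta\setminus\Omega_k};Y_k\mid W_{\Omega_k})+I(X;Y_k\mid W_\Theta)\le n\epsilon_n+n\sum_{m'\in\mathcal T_k}J_{m'}.$$
Combining this with (17) and cancelling $J_m$ gives (10), up to $\epsilon_n$.

The $J_m$ are bounded by the first of these inequalities, so they converge along a subsequence of block lengths. This proves (9) and (10). Finally, divide by $\log P$ and pass to a convergent subsequence as $P\to\infty$. Since $\mathcal P=\mathcal P_{\rm c}$ is closed and is preserved when coordinates are reduced, $\mathcal D\subseteq\mathcal P$. ∎

## Appendix B: Proof of Theorem 2

The pairs $(d,j)$ satisfying (5) and (6) form a rational polytope, so it suffices to treat rational pairs. Fix one such pair, the objects of Lemma 2, and an integer $s\ge1$. Put $L=N(s+1)^\nu\ge2$.

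### A. Decoding the Coefficients

For Rx$k$, consider the $N$ functions
$$\frac1{\theta-\beta_i}\ \ (i\in\mathcal B_k),\qquad \theta^l\ \ (0\le l<N-|\mathcal B_k|).$$
Multiply each by every monomial in $\mathcal M_{s+1}$, and call the resulting functions $f_1,\dots,f_L$. As functions of $(\theta,c)$, they are linearly independent over $\mathbb C$, by uniqueness of partial fractions.

By (11) and (14), each entry of $F_k$ is a linear combination of $f_1,\dots,f_L$. Its coefficients are integer linear combinations of the symbols, with weights that do not depend on $P$.

A *frame* consists of $\tau$ channel uses that carry one set of symbols. Let $q=|\mathcal A|$.

**Lemma 3.** For time-varying gains, and for almost all constant gains, the following holds for every $\delta\in(0,1)$. There is a choice of $\tau$, of admissible values of $\theta$, and of $\mathcal A$ and $\gamma$ depending on $P$, such that:

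1. the power constraint holds for all symbol values;
2. each coefficient of $F_k$ takes at most $\kappa q$ values;
3. all receivers recover all their coefficients with error probability $P_e\to0$ as $P\to\infty$;
4. $\liminf_{P\to\infty}\frac{\log q}{\tau\log P}\ge\frac{1-\delta}{L}$.

*Proof for constant gains:* We use the following theorem of Kleinbock [21], first applied to alignment in [22]. It is the extremality of nondegenerate complex analytic manifolds, applied to $(f_2/f_1,\dots,f_L/f_1)$.

> Let $f_1,\dots,f_L$, with $L\ge2$, be holomorphic on a connected open subset of a complex Euclidean space and linearly independent over $\mathbb C$. Then for almost every point $z$ and every $\varepsilon>0$, there is $\kappa>0$ such that
> $$\Big|\sum_la_lf_l(z)\Big|\ge\kappa\,\|a\|_\infty^{-(L-2)/2-\varepsilon}\quad\text{for all }a\in\mathbb Z^L\setminus\{0\}.$$

Apply this with $z=(\theta,c)$ at every receiver. For each admissible $\theta$, the map $H\mapsto c$ in (13) is linear and invertible. By Fubini's theorem, for almost every $H$ there is an admissible $\theta$ at which the bound holds for all receivers. Fix such a $\theta$.

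Take $\tau=1$, $\mathcal A=\{0,\dots,Q-1\}$ and $Q=\lfloor P^{1/(L+4\varepsilon)}\rfloor$. Since $\|X_m\|\le\kappa\gamma Q$, the choice $\gamma=\sqrt P/(\kappa Q)$ meets the power constraint. The coefficients are integers of modulus at most $\kappa Q$, which gives item 2.

At any antenna, distinct coefficient vectors produce points at distance at least
$$\kappa\,\gamma\,Q^{-(L-2)/2-\varepsilon}\ge\kappa\sqrt P\,Q^{-L/2-\varepsilon}\ge\kappa P^{\varepsilon/(L+4\varepsilon)}.$$
This tends to infinity, so nearest-point decoding gives item 3. Item 4 holds for small $\varepsilon$.

*Proof for time-varying gains:* Take $\tau=L$, and let $z_t=(\theta_t,c(t))$ for $t=1,\dots,L$. Since the $f_l$ are linearly independent, the determinant of the matrix $\Psi_k=[f_l(z_t)]_{t,l}$ is a nonzero rational function of $z_1,\dots,z_L$. The gains have a density, so by Fubini's theorem we can fix admissible $\theta_1,\dots,\theta_L$ for which every $\Psi_k$ is almost surely invertible. These values are reused in every frame.

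Let $\mathcal A$ consist of the Gaussian integers with real and imaginary parts in $\{0,\dots,Q-1\}$, where $Q=\lfloor P^{(1-\delta)/2}\rfloor$. Then $q=Q^2$, and items 2 and 4 hold. The gains are bounded, so $\gamma=\sqrt P/(\kappa Q)$ again meets the power constraint, and $\gamma\to\infty$.

Each antenna multiplies its $L$ outputs by $\gamma^{-1}\Psi_k^{-1}$ and rounds. The error before rounding is $\gamma^{-1}$ times an almost surely finite random vector whose law does not depend on $P$. This gives item 3. ∎

There are only countably many rational pairs $(d,j)$ and integers $s$, so a single null set of constant gains covers them all.

### B. Information Delivered and Leaked in One Frame

Let all symbols be independent and uniform on $\mathcal A$. Let $V_w$ collect the symbols of message $w$ in one frame, so that
$$H(V_w)=Nd_ws^\nu\log q.$$

For $i\in\mathcal B_k$, the coefficients recovered by Rx$k$ determine the formal polynomial $\rho_{ki}C_{k,m(i)}U_i(c)$. The determinant of $C_{k,m(i)}$ is a nonzero polynomial, so this determines $U_i$. Hence, for $w\in\Omega_k$, Rx$k$ has an estimate $\hat V_{kw}$ with

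$$I(V_w;\hat V_{kw})\ge(1-P_e)Nd_ws^\nu\log q-1. \tag{18}$$

Now let $k\in\mathcal E$, and let $w\notin\Omega_k$ be a message of a transmitter in $\mathcal T_k$. Let $\Xi_{kw}$ be the part of $F_k$ contributed by the streams of $w$ and by all noise streams, regarded as a formal polynomial in $(\theta,c)$. By Lemma 2(a), it has at most $A\sigma_k(s+1)^\nu$ coefficients. Each takes at most $\kappa q$ values, so
$$H(\Xi_{kw})\le A\sigma_k(s+1)^\nu\log(\kappa q).$$

Given $V_w$ and the noise streams outside $\mathcal J_k^*$, the polynomial $\Xi_{kw}$ determines
$$\sum_{i\in\mathcal J_k^*}(r_{k,m(i)}\varphi_i)(\theta)\,C_{k,m(i)}U_i(c).$$
By Lemma 2(c), it then determines each $C_{k,m(i)}U_i$, and hence each $U_i$, for $i\in\mathcal J_k^*$. Thus $H(\Xi_{kw}\mid V_w)\ge A\sigma_ks^\nu\log q$. Taking $\kappa\ge1$ and using $\sigma_k\le N$, we obtain

$$I(V_w;\Xi_{kw})\le\lambda:=AN\big[(s+1)^\nu\log(\kappa q)-s^\nu\log q\big]. \tag{19}$$

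### C. The Outer Code

Code over $b$ frames, with the noise streams drawn afresh in each frame. A message with $d_w=0$ has no streams and rate zero. For every other message $w$, generate an independent codebook with i.i.d. uniform entries. Each message value gets $2^{b(\lambda+1)}$ codewords, one of which the encoder selects at random. The message rate per frame is
$$\tilde R_w=(1-P_e)Nd_ws^\nu\log q-\lambda-3,$$
which is positive once $s$ and then $P$ are large enough.

*Reliability.* Averaged over the codebooks, the transmitted symbols are i.i.d. The pairs $(V_w,\hat V_{kw})$ are therefore i.i.d. across frames, and they are independent of the untransmitted codewords of $w$. The total codebook rate $\tilde R_w+\lambda+1$ is less than the right side of (18). Joint-typicality decoding thus has vanishing error probability at every receiver that requests $w$.

*Secrecy.* The map from $V_w$ to $\Xi_{kw}$ is a discrete memoryless channel, randomized by the noise streams. We use the standard wiretap lemma [23], [24, Sec. 22.1]: for an i.i.d. codebook whose randomization rate exceeds the eavesdropper's mutual information, the expected leakage per channel use vanishes. By (19), the expectation of $\frac1bI(W_w;\Xi_{kw}^b)$ tends to zero.

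Fix the codebooks. The output $Y_k^n$ is a function of $\Xi_{kw}^b$, the codewords of the other messages, the gains and the thermal noise. The last three, together with the other messages, are independent of $(W_w,\Xi_{kw}^b)$. Since the messages are independent,
$$I(W_{\Theta\setminus\Omega_k};Y_k^n\mid H^n)\le\sum_{w\notin\Omega_k}I(W_w;Y_k^n\mid W_{\Theta\setminus\{w\}},H^n)\le\sum_{w}I(W_w;\Xi_{kw}^b).$$
The last sum runs over the unrequested messages of transmitters in $\mathcal T_k$, since the other terms are zero.

There are finitely many error probabilities and normalized leakages, and their expectations all vanish. Some sequence of codebooks therefore makes all of them vanish, and the rates $R_w=\tilde R_w/\tau$ are achievable.

*Degrees of freedom.* Put $\eta_s=(s/(s+1))^\nu$. By Lemma 3, for $d_w>0$ and $s$ large,
$$\liminf_{P\to\infty}\frac{R_w}{\log P}\ge(1-\delta)\big[\eta_sd_w-A(1-\eta_s)\big].$$
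Letting $\delta\to0$ and $s\to\infty$ gives $d\in\mathcal D$. ∎
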